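\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Gg}{\mathbf{G}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\bQl}{\overline{\Qq}_{\ell}}
\newcommand{\mcF}{\mathscr{F}}
\newcommand{\mcH}{\mathscr{H}}
\newcommand{\mcL}{\mathscr{L}}
\newcommand{\mcS}{\mathscr{S}}
\newcommand{\mcW}{\mathscr{W}}
\newcommand{\mcX}{\mathscr{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Swan}{Swan}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
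\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Stratification one variable at a time]{Stratification of
  exponential sums in families,\\ one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Bonolis, Kowalski and Woo
  according to which Katz--Laumon stratifications of exponential sums
  can be chosen uniformly in algebraic families. Besides Deligne's
  Riemann Hypothesis, it needs only classical facts about sheaves on the
  affine line. It uses neither the stratification theorems of
  Katz--Laumon and Fouvry--Katz nor the theory of perverse sheaves. The
  argument covers every fiber of the family, and gives a set of excluded
  primes which does not depend on the fiber.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General context}

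Let $V\subset\Aa^n_{\Zz}$ be a locally closed subscheme of relative
dimension~$d$, and let $f$ be a function on~$V$. The sums
\[
  \sum_{x\in V(\Ff_p)}\psi(f(x)+h\cdot x),\qquad h\in\Ff_p^n,
\]
where $\psi$ is a non-trivial additive character, have size
$O(p^{d/2})$ for most~$h$, but may be much larger for special~$h$. Fouvry
and Katz~\cite{fk}, extending work of Katz and Laumon~\cite{kl}, showed
that they are $O(p^{(d+j-1)/2})$ outside a subscheme $X_j$ of codimension
at least~$j$, which is defined over~$\Zz$. Bonolis, Kowalski and
Woo~\cite{bkw} proved that the $X_j$ can be made to vary algebraically
with $(V,f)$, also when the sums are weighted by trace functions, and
they deduced bounds for the heights of the~$X_j$.

Their proof starts from the general stratification theorem
\cite[Th.\,2.1]{fk}. It then establishes the semiperversity of the
complex representing the sums, by computing an $\ell$-adic Fourier
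transform with auxiliary variables and appealing to the compatibility of
this transform with the perverse $t$-structure. The constants are
bounded by means of~\cite{qst}, and generic flatness is used to pass from
the total space to the fibers.

We replace these steps by three lemmas about the affine line, which are
proved in full in Section~\ref{sec-line}. Two observations make this
possible. First, one does not need the sheaves representing the sums to
be lisse on the strata. It suffices that their \emph{ranks} be constant,
and the Euler--Poincar\'e formula computes these ranks. Second, the
necessary vanishing of cohomology can be checked on each fiber
separately, where it comes down to the fact that a finite-dimensional
representation has only finitely many characters as quotients.

\subsection{Stratification statements}

We fix a prime $\ell$ and identify $\bQl$ with~$\Cc$. A \emph{sheaf} is a
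constructible $\bQl$-sheaf, and a \emph{complex} on $X$ is an object of
$D^b_c(X,\bQl)$. A \emph{stratification} is a finite partition into
reduced locally closed subschemes. A complex $K$ is \emph{adapted} to it
if all the $\mcH^i(K)$ are lisse on each stratum. We put
\[
  \|K\|=\max_x\sum_i\dim\mcH^i(K)_x,
\]
where $x$ runs over geometric points. When $X$ is of finite type over a
field, we also put
\[
  \delta(K)=\max_i\bigl(i+\dim\supp\mcH^i(K)\bigr).
\]
By definition, $K$ is \emph{semiperverse} if $\delta(K)\leq 0$.

Here is the main theorem of~\cite{bkw}. Part~(a) is its most general
form \cite[Th.\,1.14]{bkw}, and part~(b) contains
\cite[Th.\,1.6, Th.\,1.8]{bkw}.

\begin{theorem}[Bonolis--Kowalski--Woo]\label{th-main}
  Let $W\subset\Aa^n_{\Zz}$ be a locally closed subscheme, with a
  stratification $\mcW$ and a function $f\colon W\to\Aa^1_{\Zz}$. Let
  $\Mm\subset\Aa^r_{\Zz}$ be a closed subscheme with
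  $\dim_{\Zz}\Mm=m$, and let $\Delta\colon W\to\Mm$ be a morphism, with
  fibers $V_a=\Delta^{-1}(a)$. There exist
  \begin{enumerate}
  \item a positive multiple $N$ of $\ell$ and a real number $C>0$,
  \item closed subschemes
    $\Mm\times\Aa^n_{\Zz}\supset Y_1\supset\cdots\supset Y_{m+n}$ with
    $\dim_{\Zz}Y_j\leq m+n-j$,
  \item a non-zero polynomial $\varphi\in\Zz[a_1,\ldots,a_r]$, whose zero
    locus $A$ in $\Mm_{\Qq}$ is nowhere dense,
  \end{enumerate}
  with the following properties. Let $a\in\Mm(\Qq)\cap\Zz^r$ lie
  outside~$A$. Then $X_{j,a}=\{h\mid (a,h)\in Y_j\}$ has relative
  dimension $\leq n-j$ over $\Zz[1/(N\varphi(a))]$. Moreover, let
  $p\nmid N\varphi(a)$ be a prime, $\psi$ a non-trivial additive
  character of~$\Ff_p$, and $h\in\Ff_p^n$ a point outside $X_{j,a}$.
  \begin{enumerate}
  \item[(a)] Let $K$ be a complex on $W[1/\ell]$ adapted to~$\mcW$, and
    $e$ an integer such that $(K|V_a\otimes\Ff_p)[-e]$ is semiperverse
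    and mixed of weights $\leq 0$. Every direct factor $L$ of
    $(K|V_a\otimes\Ff_p)[-e]$ satisfies
    \[
      \Bigl|\sum_{x\in V_a(\Ff_p)}t_L(x)\psi(f(x)+h\cdot x)\Bigr|
      \leq C\|L\|\,p^{(j-1)/2}.
    \]
  \item[(b)] If $\dim (V_a\otimes\Ff_p)\leq d$, then for every invertible
    function $g$ on $W$ and every character $\chi$ of $\Ff_p^{\times}$,
    we have
    \[
      \Bigl|\sum_{x\in V_a(\Ff_p)}\chi(g(x))\psi(f(x)+h\cdot x)\Bigr|
      \leq Cp^{(d+j-1)/2}.
    \]
  \end{enumerate}
\end{theorem}

\begin{remark}
  (1) For $e=\codim V_a$, part~(a) provides a KL-datum in the sense of
  \cite[Def.\,1.10]{bkw}. The conditions on $(K|V_a\otimes\Ff_p)[-e]$
  are part of that definition. The further hypotheses of~\cite{bkw}
  (dominance, dimension of~$W$, semiperversity on~$W$, transversality)
  will not be needed. It is also required there that $N$ be divisible by
  a given integer and that $A$ contain a given subscheme of positive
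  codimension; for this, one simply enlarges $N$ and~$A$.

  (2) For a given $K$, the factor $\|L\|\leq\|K\|$ can be absorbed
  in~$C$. It is not displayed in \cite[Th.\,1.14]{bkw}, but it has to be
  understood in the assertion that the same data serve for all~$K$, as
  one sees by taking direct sums of copies of~$K$.
\end{remark}

We will in fact prove a statement without exceptional parameters. The
exceptional set $A$ appears only when the constructible sets below are
replaced by closed ones.

\begin{theorem}[Stratification of all fibers]\label{th-all}
  Let $W\subset\Aa^r_{\Zz}\times\Aa^n_{\Zz}$ be a locally closed
  subscheme, with a stratification $\mcW$ and a function~$f$, and let
  $V_a\subset\Aa^n$ be its fiber over $a\in\Aa^r$. There exist a positive
  multiple $N$ of~$\ell$, a real number $C>0$ and constructible sets
  \[
    \Aa^r_{\Zz}\times\Aa^n_{\Zz}\supset E_1\supset E_2\supset\cdots,
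  \]
  such that every fiber of $E_j\to\Aa^r_{\Zz}$ has dimension $\leq n-j$,
  and such that the following holds.

  Let $\nu\geq 1$ be a multiple of $N$, and $K$ a complex on $W[1/\nu]$
  adapted to~$\mcW$. Let $k$ be a finite field in which $\nu$ is
  invertible, $\psi$ a non-trivial additive character of~$k$, and
  $(a,h)\in k^r\times k^n$ a point outside~$E_j$. Assume that
  $K_a=K|V_a$ satisfies $\delta(K_a)\leq d$. If $L$ is a direct factor of
  $K_a$ which is mixed of weights $\leq w$, then
  \begin{equation}\label{eq-bound}
    \Bigl|\sum_{x\in V_a(k)}t_L(x)\psi(f(a,x)+h\cdot x)\Bigr|
    \leq C\|L\|\,|k|^{(w+d+j-1)/2}.
  \end{equation}
\end{theorem}

Bounds for heights follow by elementary arguments.

\begin{theorem}[Analytic uniformity]\label{th-height}
  In the situation of Theorem~\ref{th-all}, there is an integer $B$ with
  the following property. For every $a\in\Zz^r$, there exist closed
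  subschemes $\Aa^n_{\Zz}\supset X_1\supset\cdots\supset X_n$ such that
  \begin{enumerate}
  \item $\dim_{\Zz}X_j\leq n-j$;
  \item $X_j$ is defined by at most $B$ polynomials of degree $\leq B$,
    with integer coefficients bounded by $(2+\max_i|a_i|)^B$;
  \item for every prime $p$, the fiber of $E_j$ over $a\bmod p$ is
    contained in $X_j\otimes\Ff_p$.
  \end{enumerate}
  In particular, \eqref{eq-bound} holds for $h\notin X_j(k)$, with $N$
  and $C$ independent of~$a$.
\end{theorem}

This gives \cite[Th.\,1.16]{bkw}; see Example~\ref{ex-universal}. In the
proof given there, the set of excluded primes depends on~$a$.

\subsection{Relation with earlier work}

The individual techniques below are not new. Pushing a sum forward to the
line, where tameness and the Euler--Poincar\'e formula give Betti numbers
independent of~$p$, is the method of Katz~\cite[Ch.\,4]{katz-se}, which
also underlies \cite{kl} and~\cite{fk}. Combined with the usual
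d\'evissage by fibrations in curves, it will give us a weak form of
\cite[Th.\,2.1]{fk}. The comparison of the dimension of a stratum with
that of a support is taken from~\cite{fk}; see also
\cite[Lemma\,4.1]{bkw}. The idea of stratifying a universal family and
then working on one fiber at a time occurs in the work of Xu~\cite{xu} on
multiplicative character sums, where dimensions are controlled by
moments.

The statement of Lemma~\ref{lm-support} is well known: it is one half of
the $t$-exactness of the Fourier transform
\cite[Th.\,1.3.2.3]{laumon}. What matters here is that this half has a
direct proof of a few lines. It rests on the classical finiteness of the
set of exceptional characters in one variable. Related stratified
vanishing theorems are proved, with perverse sheaves, by Forey, Fres\'an
and Kowalski~\cite{ffk} and by Bah and Shuddhodan~\cite{bs}, who also
proceed one coordinate at a time. Finally, the use of universal families
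and of noetherian induction in Section~\ref{sec-height}
follows~\cite{bkw}, where the induction is attributed to Sawin.

\subsection*{Notation}

We write $t_L$ for the trace function of~$L$, and $\mcL_{\psi(f)}$ and
$\mcL_{\chi(g)}$ for the Artin--Schreier and Kummer sheaves. A point used
as a subscript denotes a fiber, or the restriction to a fiber. The
support of a sheaf is the constructible set where its stalks are
non-zero. Over a field, the dimension of a constructible set is that of
its closure, with $\dim\emptyset=-\infty$. The relative dimension
$\dim_{\Zz}$ is the largest dimension of a fiber over $\Spec\Zz$.

\section{Algebraic uniformity: general strategy}

We use freely the basic formalism of direct images with compact support
(constructibility, base change, projection formula, composition and
excision), as well as Chevalley's theorems on the constructibility of
images and of fiber dimensions. Beyond this, we need three classical
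results. A lisse sheaf on an open subset $\Aa^1-D$ of the line is called
\emph{tame} if it is tamely ramified at all points of $D\cup\{\infty\}$.

\begin{enumerate}
\item[\textbf{(A)}] (\emph{Cohomology of curves};
  see~\cite[Ch.\,2]{katz-gkm}.) Let $D$ be a finite subset of the line
  over an algebraically closed field of characteristic $\neq\ell$, and
  $\mcF$ a lisse sheaf of rank $\rho$ on $U=\Aa^1-D$. Then
  $H^i_c(U,\mcF)=0$ for $i\neq 1,2$, the space $H^2_c(U,\mcF)$ is
  isomorphic to the space of coinvariants of $\pi_1(U)$ on a stalk, and
  \[
    \chi_c(U,\mcF)=(1-|D|)\rho-\sum_{x\in D\cup\{\infty\}}\Swan_x(\mcF).
  \]

\item[\textbf{(B)}] (\emph{Abhyankar's lemma and tame specialization};
  see \cite[Exp.\,XIII]{sga1} and \cite[\S\,4.7]{katz-se}.) Let $Z$ be a
  regular integral scheme of finite type over $\Zz[1/\ell]$, with
  function field of characteristic~$0$. Let $D\subset\Aa^1_Z$ be finite
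  \'etale over~$Z$, and $\mcF$ a lisse sheaf on $\Aa^1_Z-D$. Then $\mcF$
  is tame on every geometric fiber, and its higher direct images with
  compact support are lisse on~$Z$.

\item[\textbf{(C)}] (\emph{Trace formula and Riemann Hypothesis};
  see~\cite[Th.\,3.3.1]{deligne}.) Let $M$ be a complex, mixed of weights
  $\leq w$, on a separated scheme $V$ of finite type over a finite
  field~$k$. Then
  \[
    \Bigl|\sum_{x\in V(k)}t_M(x)\Bigr|\leq
    \sum_i |k|^{(w+i)/2}\dim H^i_c(V_{\bar k},M).
  \]
\end{enumerate}

The proof of Theorem~\ref{th-all} has three steps.

\begin{enumerate}
\item[] \textbf{Step 1} (\emph{Stratification}). Summing over one
  variable at a time, we partition the space of pairs $(a,h)$,
  over~$\Zz$, into strata $Z$ on which the Betti numbers of the sum are
  constant and bounded.
\item[] \textbf{Step 2} (\emph{Supports}). For fixed $a$, and again one
  variable at a time, we show that the set of $h$ for which there is
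  cohomology in degree $d+j$ has codimension $\geq j$.
\item[] \textbf{Step 3} (\emph{Weights}). This set is a union of fibers
  $Z_a$, so it misses those of codimension $<j$. We conclude by~(C).
\end{enumerate}

\section{Three lemmas on the affine line}\label{sec-line}

In this section, $\kappa$ denotes an algebraic closure of a finite field
$k$ of characteristic $\neq\ell$, and $\psi$ a non-trivial additive
character of~$k$. Recall that for $h\in\kappa^{\times}$, the sheaf
$\mcL_{\psi(hx)}$ is lisse of rank one on $\Aa^1_{\kappa}$, with Swan
conductor $1$ at infinity.

\subsection{A single line}

For a complex $M$ on $\Aa^1_{\kappa}$, we write
$b^i(M)=\dim H^i_c(\Aa^1_{\kappa},M)$ and
$M^{\psi}=M\otimes\mcL_{\psi(x)}$. Given a finite set $D\subset\kappa$,
we say that $M$ is \emph{$D$-tame} if its cohomology sheaves are lisse
and tame on $\Aa^1-D$. This property passes to direct factors.

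\begin{lemma}\label{lm-line}
  \emph{(1)} Let $\mcF$ be a $D$-tame sheaf of generic rank $\rho$, and
  let $\sigma=\sum_{x\in D}\dim\mcF_x$. Then
  \[
    b^0(\mcF^{\psi})=b^0(\mcF),\qquad
    b^1(\mcF^{\psi})=b^0(\mcF)+|D|\rho-\sigma,\qquad
    b^2(\mcF^{\psi})=0.
  \]

  \emph{(2)} Let $M$ be a $D$-tame complex. Then
  \[
    b^i(M^{\psi})=b^0(\mcH^i(M)^{\psi})+b^1(\mcH^{i-1}(M)^{\psi}),
  \]
  and both $\sum_i b^i(M)$ and $\sum_i b^i(M^{\psi})$ are at most
  $(2|D|+1)\|M\|$.
\end{lemma}

\begin{proof}
  (1) The number $b^0$ is the length of the largest subsheaf with finite
  support, so it is not changed by tensoring with a lisse sheaf of rank
  one. Since $\mcF$ is tame, $\mcF^{\psi}$ is tame along $D$ and all its
  breaks at infinity equal~$1$. It therefore has no coinvariants, and its
  Swan conductor at infinity is~$\rho$. By (A) and excision, we get
  $b^2(\mcF^{\psi})=0$ and
  \begin{equation}\label{eq-euler}
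    \chi_c(\Aa^1,\mcF^{\psi})=\sigma-|D|\rho,\qquad
    \chi_c(\Aa^1,\mcF)=\sigma+\rho-|D|\rho.
  \end{equation}
  The first equality gives the value of $b^1(\mcF^{\psi})$.

  (2) By (1), the spectral sequence
  $H^{\alpha}_c(\Aa^1,\mcH^{\beta}(M)^{\psi})\Rightarrow
  H^{\alpha+\beta}_c(\Aa^1,M^{\psi})$ is concentrated in the columns
  $\alpha=0,1$. It degenerates, which proves the formula. Next, with
  $\mcF$ as in~(1), both $\mcF$ and $\mcF^{\psi}$ satisfy
  $b^0\leq\sigma$ and $b^2\leq\rho$, by (A) and excision. They then
  satisfy $b^1\leq|D|\rho$, by (1) and~\eqref{eq-euler}. Summing these
  bounds over the sheaves $\mcF=\mcH^{\beta}(M)$ gives the last
  assertion.
\end{proof}

\subsection{Families of lines}

The next lemma provides all the uniformity that we need, with respect to
the prime, the parameters and the complex.

\begin{lemma}\label{lm-family}
  Let $S$ be an affine scheme of finite type over $\Zz[1/\ell]$, let
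  $\pi\colon\Aa^1_S\to S$ be the projection, and let $\mcX$ be a
  stratification of $\Aa^1_S$. There exist integers $N,c\geq 1$ and a
  stratification $\mcS$ of $S[1/N]$ such that, for every multiple
  $\nu\geq 1$ of $N$ and every complex $K$ on $\Aa^1_{S[1/\nu]}$ adapted
  to~$\mcX$:
  \begin{enumerate}
  \item the complex $R\pi_!K$ is adapted to $\mcS$;
  \item for all $\kappa$ and all $s\in S[1/\nu](\kappa)$, the complex
    $K_s$ is $D_s$-tame for some set $D_s$ with $|D_s|\leq c$;
  \item for all such $s$, the number $b^i(K_s^{\psi})$ depends only on
    $i$, on $K$ and on the stratum of $\mcS$ containing~$s$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We may assume that $S$ is reduced. If $S_{\Qq}$ is empty, then so is
  $S[1/N]$ for some~$N$. Otherwise, $S$ has a generic point $\eta$ of
  characteristic~$0$. By base change and noetherian induction, it is
  enough to find an open neighborhood $Z$ of~$\eta$, depending only
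  on~$\mcX$, which can serve as a stratum.

  One stratum of $\mcX$ contains all points of the line $\Aa^1_{\eta}$
  except finitely many closed points. These are defined by distinct monic
  irreducible polynomials $P_1,\ldots,P_t$, whose product $P$ is
  separable since the characteristic is~$0$. We choose $Z$ affine,
  integral and regular, and so small that the $P_i$ have coefficients in
  $\mathscr{O}(Z)$ and the discriminant of $P$ is invertible on~$Z$. By
  Chevalley's theorem, we may shrink $Z$ so that each of the subsets
  $\{P\neq 0\}$ and $\{P_i=0\}$ of $\Aa^1_Z$ lies in a single stratum
  of~$\mcX$. The scheme $D=\{P=0\}$ is finite \'etale over~$Z$, and is
  the disjoint union of the $\{P_i=0\}$.

  We now work over $Z[1/\nu]$. Each cohomology sheaf $\mcF$ of $K$ is
  lisse on $\Aa^1-D$ and on~$D$, so that (B) gives~(2), with
  $|D_s|=\deg P$. The higher direct images with compact support of
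  $\mcF|(\Aa^1-D)$ are lisse by~(B), and so is the direct image of
  $\mcF|D$. Lisse sheaves are stable under kernels, cokernels and
  extensions. Hence the $R^{\alpha}\pi_!\mcF$ are lisse by excision, and
  (1) follows from the spectral sequence
  $R^{\alpha}\pi_!\mcH^{\beta}(K)\Rightarrow
  \mcH^{\alpha+\beta}(R\pi_!K)$.

  Finally, the numbers $\rho$, $\sigma$ and $b^0(\mcF_s)$ attached to
  $\mcF_s$ are the ranks of the lisse sheaves $\mcF|(\Aa^1-D)$,
  $(\pi|D)_*(\mcF|D)$ and $R^0\pi_!\mcF$. They do not depend on~$s$, so
  (3) follows from the formulas of Lemma~\ref{lm-line}.
\end{proof}

\subsection{Supports}

No tameness is assumed in the third lemma. We identify varieties
over~$\kappa$ with their sets of $\kappa$-points.

\begin{lemma}\label{lm-support}
  Let $M$ be a complex on $\Aa^n_{\kappa}$. For every $i$, the set
  \[
    \{h\in\kappa^n\mid
    H^i_c(\Aa^n_{\kappa},M\otimes\mcL_{\psi(h\cdot x)})\neq 0\}
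  \]
  is constructible of dimension at most $\delta(M)+n-i$.
\end{lemma}

\begin{proof}
  Single out one coordinate, writing $\Aa^n=S\times\Aa^1$. Let $p_1$ and
  $p_2$ be the projections sending $(s,x,h)\in S\times\Aa^2$ to $(s,x)$
  and $(s,h)$, and put
  $\Phi M=Rp_{2!}(p_1^*M\otimes\mcL_{\psi(hx)})$. Thus
  \[
    \mcH^{\alpha}(\Phi M)_{(s,h)}=
    H^{\alpha}_c(\Aa^1,M_s\otimes\mcL_{\psi(hx)}).
  \]
  If we perform this operation on each of the $n$ coordinates in turn,
  then by base change and the projection formula we obtain a complex
  whose stalk at $h\in\kappa^n$ is
  $R\Gamma_c(\Aa^n,M\otimes\mcL_{\psi(h\cdot x)})$. It is therefore
  enough to prove that $\delta(\Phi M)\leq\delta(M)+1$. In view of the
  spectral sequence
  $\mcH^{\alpha}(\Phi\mcH^{\beta}(M))\Rightarrow
  \mcH^{\alpha+\beta}(\Phi M)$, this follows if every sheaf $\mcF$, with
  support of dimension~$d$ say, satisfies
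  \begin{equation}\label{eq-support}
    \dim\supp\mcH^{\alpha}(\Phi\mcF)\leq d+1-\alpha
    \qquad(\alpha=0,1,2).
  \end{equation}

  Let $\Sigma_0$ be the set of $s\in S$ such that $\mcF_s\neq 0$, and
  $\Sigma_1$ the set of $s$ such that $\mcF_s$ has infinite support. They
  are constructible, with $\dim\Sigma_0\leq d$ and
  $\dim\Sigma_1\leq d-1$. The support of $\mcH^0(\Phi\mcF)$ lies in
  $\Sigma_0\times\Aa^1$. Those of $\mcH^1(\Phi\mcF)$ and
  $\mcH^2(\Phi\mcF)$ lie in $\Sigma_1\times\Aa^1$, since a sheaf with
  finite support has no higher cohomology. This proves
  \eqref{eq-support} for $\alpha=0,1$.

  For $\alpha=2$, it remains to see that the support has finite fibers
  over~$\Sigma_1$. Fix $s$, and a dense open set $U\subset\Aa^1$ on which
  $\mcF_s$ is lisse. If
  $H^2_c(\Aa^1,\mcF_s\otimes\mcL_{\psi(hx)})\neq 0$, then by (A) the
  character $\mcL_{\psi(-hx)}$ of $\pi_1(U)$ is a quotient of the
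  finite-dimensional representation $\mcF_s|U$. These characters are
  pairwise distinct, so this happens for only finitely many~$h$.
\end{proof}

\section{Algebraically uniform stratification}

We first prove Theorem~\ref{th-all}, whose notation we keep, and we
deduce Theorem~\ref{th-main} in Section~\ref{ssec-conclusion}. We put
$\kappa=\bar k$.

\subsection{Representation}

At the level of functions, we use the identity
\[
  \sum_{x\in V_a(k)}t_K(a,x)\psi(f(a,x)+h\cdot x)=
  \sum_{u}\psi(u)\sum_{x_1}\cdots\sum_{x_n}\tau(a,h,u,x),
\]
where $\tau(a,h,u,x)$ equals $t_K(a,x)$ if $x\in V_a$ and
$u=f(a,x)+h\cdot x$, and is zero otherwise.

Accordingly, let $S_{-1}=\Aa^r\times\Aa^n$, with coordinates $(a,h)$. For
$0\leq i\leq n$, let $S_i$ be the affine space with coordinates
$(a,h,u,x_1,\ldots,x_i)$, and let $\pi_i\colon S_i\to S_{i-1}$ forget the
last coordinate. All these spaces are taken over $\Zz[1/\ell]$. The map
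\[
  \iota\colon W\times\Aa^n\to S_n,\qquad
  ((a,x),h)\mapsto(a,h,f(a,x)+h\cdot x,x)
\]
is an immersion. Writing $\mathrm{pr}$ for the projection to~$W$, we
define
\[
  K^{(n)}=\iota_!\,\mathrm{pr}^*K,\qquad
  K^{(i-1)}=R\pi_{i!}K^{(i)}\quad(1\leq i\leq n).
\]
Base change and the projection formula give
\begin{equation}\label{eq-rep}
  \dim H^i_c(V_{a,\kappa},K_a\otimes\mcL_{\psi(f+h\cdot x)})
  =b^i\bigl((K^{(0)}_{a,h})^{\psi}\bigr)
\end{equation}
for all $(a,h)\in\kappa^r\times\kappa^n$. We denote this number by
$\beta_i(a,h)$.

\subsection{Stratification}

Let $\mcS_n$ be a stratification of $S_n$ made of the sets
$\iota(W'\times\Aa^n)$, for $W'\in\mcW$, and of a stratification of the
complement of their union. We apply Lemma~\ref{lm-family} to
$\pi_n,\ldots,\pi_0$ in succession, each time taking as input the
stratification produced by the previous step. We obtain a multiple $N$
of~$\ell$ and an integer $c$ which serve for all $n+1$ steps, and
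stratifications $\mcS_i$ of $S_i[1/N]$. None of these depends on~$K$. We
define
\[
  C=(2c+1)^{n+1},\qquad
  E_j=\bigcup_{Z\in\mcS_{-1}}\{(a,h)\in Z\mid\dim Z_a\leq n-j\},
\]
where $Z_a$ is the fiber of $Z$ over $a\in\Aa^r_{\Zz}$. The sets $E_j$
are constructible and decreasing, and their fibers have dimension
$\leq n-j$ by construction.

The complex $K^{(n)}$ is adapted to $\mcS_n$, so $K^{(i)}$ is adapted to
$\mcS_i$ for $0\leq i\leq n$ by Lemma~\ref{lm-family}\,(1). By
Lemma~\ref{lm-family}\,(3) for~$\pi_0$, \emph{each function $\beta_i$ is
  constant on $Z(\kappa)$ for every $Z\in\mcS_{-1}$}.

\subsection{Betti numbers}

Now fix $(a,h)$ and $L$ as in Theorem~\ref{th-all}. Starting from $L$
instead of~$K$, the construction above produces complexes $L^{(i)}$ on
the geometric fibers of the $S_i$ over~$a$, with $\|L^{(n)}\|=\|L\|$. By
base change, $L^{(i)}$ is a direct factor of the restriction
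of~$K^{(i)}$. Lemma~\ref{lm-family}\,(2) shows that on each fiber
of~$\pi_i$, it is $D$-tame for some $D$ with $|D|\leq c$. Hence
$\|L^{(i-1)}\|\leq(2c+1)\|L^{(i)}\|$ by Lemma~\ref{lm-line}\,(2). One
more application of that lemma, together with \eqref{eq-rep} for~$L$,
gives
\begin{equation}\label{eq-betti}
  \sum_i\dim H^i_c(V_{a,\kappa},L\otimes\mcL_{\psi(f+h\cdot x)})
  \leq C\|L\|.
\end{equation}

\subsection{Supports and weights}

Let $Z\in\mcS_{-1}$ be the stratum containing $(a,h)$. Since
$(a,h)\notin E_j$, we have $\dim Z_a\geq n-j+1$. Suppose that
$\beta_i(a,h)\neq 0$. Then $\beta_i(a,h')\neq 0$ for all
$h'\in Z_a(\kappa)$. We apply Lemma~\ref{lm-support} to the extension by
zero $M$ of $K_a\otimes\mcL_{\psi(f)}$ to $\Aa^n_{\kappa}$, which
satisfies $\delta(M)=\delta(K_a)\leq d$, and find that
\[
  n-j+1\leq\dim Z_a\leq d+n-i.
\]
Thus $\beta_i(a,h)=0$ for $i>d+j-1$. As $L$ is a direct factor of~$K_a$,
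the groups in \eqref{eq-betti} also vanish for $i>d+j-1$. The
estimate~\eqref{eq-bound} now follows from (C) and~\eqref{eq-betti}. This
proves Theorem~\ref{th-all}.\qed

\subsection{Conclusion}\label{ssec-conclusion}

We turn to Theorem~\ref{th-main}. We embed $W$ in $\Aa^r\times\Aa^n$ by
$x\mapsto(\Delta(x),x)$, and take $N$, $C$ and the $E_j$ from
Theorem~\ref{th-all}. We may assume that $\Mm_{\Qq}$ is non-empty. Below,
$\eta$ runs over its generic points, which are also generic points
of~$\Mm$.

Let $Y_j$ be the closure in $\Mm\times\Aa^n_{\Zz}$ of the union of the
fibers $(E_j)_{\eta}$, with its reduced structure. The $Y_j$ are
decreasing, and $\dim Y_{j,\Qq}\leq m+n-j$. Every irreducible component
of $Y_j$ dominates $\Spec\Zz$, so its closed fibers have dimension at
most that of its generic fiber. Therefore $\dim_{\Zz}Y_j\leq m+n-j$.

Consider the set of points $\xi\in\Mm$ such that
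\begin{equation}\label{eq-good}
  (E_j)_{\xi}\subset(Y_j)_{\xi}\quad\text{and}\quad
  \dim (Y_j)_{\xi}\leq n-j\qquad\text{for all }j.
\end{equation}
It is constructible. It contains each $\eta$, because $(Y_j)_{\eta}$ is
the closure of $(E_j)_{\eta}$ in $\Aa^n_{\eta}$. Hence it contains an
open neighborhood $\Omega$ of these points. By prime avoidance, there is
a polynomial $\varphi$ which vanishes on $\Mm-\Omega$ and at none of the
points~$\eta$; after squaring it, we may assume that its values are
non-negative. Its zero locus $A$ in $\Mm_{\Qq}$ is nowhere dense.

A point $a\in\Mm(\Qq)\cap\Zz^r$ outside $A$ maps
$\Spec\Zz[1/\varphi(a)]$ into~$\Omega$. By \eqref{eq-good}, the schemes
$X_{j,a}$ have the required relative dimension, and for
$p\nmid N\varphi(a)$, the condition $h\notin X_{j,a}(\Ff_p)$ implies that
$(a\bmod p,h)\notin E_j$. So \eqref{eq-bound} applies.

For~(a), we apply it to the complex $K[-e]$, with $\nu=N$ and $w=d=0$.
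For~(b), we take $\nu=(p-1)N$ and $K=g^*\mu_*\bQl$, where
$\mu\colon\Gg_m\to\Gg_m$ is the map $y\mapsto y^{p-1}$. This sheaf is
lisse on $W[1/\nu]$, hence adapted to~$\mcW$. Its restriction to
$V_a\otimes\Ff_p$ satisfies $\delta\leq d$, and has as a direct factor
the sheaf $L=\mcL_{\chi(g)}$, of rank $1$ and weight~$0$. This completes
the proof of Theorem~\ref{th-main}.\qed

\section{Analytically uniform stratifications}\label{sec-height}

\begin{proof}[Proof of Theorem~\ref{th-height}]
  Fix $j\leq n$ and a set $I\subset\{1,\ldots,n\}$ with $|I|=n-j+1$, and
  write $h_I=(h_i)_{i\in I}$. Say that a polynomial $G\in\Zz[a,h_I]$ is
  \emph{good} at a point $\xi\in\Aa^r_{\Zz}$ if $G(\xi,h_I)$ is a
  non-zero polynomial which vanishes on $(E_j)_{\xi}$. Since
  $\dim(E_j)_{\xi}<|I|$, every $\xi$ admits a good polynomial. The set
  where a given $G$ is good is constructible. By noetherian induction,
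  $\Aa^r_{\Zz}$ is therefore covered by finitely many sets
  $\Omega_{\alpha}=F_{\alpha}\cap\{\varphi_{\alpha}\neq 0\}$, with
  $F_{\alpha}$ closed and $\varphi_{\alpha}\in\Zz[a]$, such that a single
  polynomial $G_{\alpha}$ is good on all of $\Omega_{\alpha}$. Let $B_0$
  be the largest degree of the~$G_{\alpha}$.

  Let $a\in\Zz^r$, and choose $\alpha$ such that $\Omega_{\alpha}$
  contains the point $a\in\Aa^r(\Qq)$. Then $\varphi_{\alpha}(a)\neq 0$,
  and $G_{\alpha}$ is good at $a\bmod p$ whenever
  $p\nmid\varphi_{\alpha}(a)$. For each prime
  $p\mid\varphi_{\alpha}(a)$, choose $\alpha(p)$ such that
  $G_{\alpha(p)}$ is good at $a\bmod p$. The Chinese Remainder Theorem
  gives a non-zero $H\in\Zz[h_I]$ of degree $\leq B_0$, with coefficients
  bounded by $|\varphi_{\alpha}(a)|$, which is congruent to
  $G_{\alpha(p)}(a,h_I)$ modulo each of these primes.

  Let $Q_{j,I}$ be the product of the primitive parts of
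  $G_{\alpha}(a,h_I)$ and of~$H$. By Gauss's Lemma, it is non-zero modulo
  every prime. For every~$p$, one of the two polynomials
  $G_{\alpha}(a,h_I)$ and $H$ has content prime to $p$ and vanishes on
  the fiber of $E_j$ over $a\bmod p$; hence $Q_{j,I}$ vanishes on this
  fiber. The degree of $Q_{j,I}$ is at most $2B_0$, and its coefficients
  are bounded by a fixed power of $2+\max_i|a_i|$.

  We define $X_j$ by the equations $Q_{j',I}=0$, for all $j'\leq j$ and
  all $I$ with $|I|=n-j'+1$. Property~(2) is clear, and (3) holds because
  $E_j\subset E_{j'}$. On each fiber of $X_j$ over $\Spec\Zz$, any
  $n-j+1$ of the coordinates satisfy a non-trivial polynomial relation,
  which proves~(1).
\end{proof}

\begin{example}\label{ex-universal}
  Let $\Aa^r$ be the space of coefficients of tuples
  $(f,g_1,\ldots,g_s)$ of polynomials of degree $\leq\gamma$ in $n$
  variables. Let $W$ be defined by $g_1(x)=\cdots=g_s(x)=0$, and take
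  $K=\bQl$. Then $N$, $C$ and $B$ depend only on $(n,s,\gamma)$. For any
  such tuple with integer coefficients, defining a scheme
  $V=\{g_1=\cdots=g_s=0\}$, we obtain
  \[
    \Bigl|\sum_{x\in V(\Ff_p)}\psi(f(x)+h\cdot x)\Bigr|
    \leq Cp^{(d+j-1)/2}
  \]
  whenever $p\nmid N$, $\dim(V\otimes\Ff_p)\leq d$ and
  $h\notin X_j(\Ff_p)$, where $1\leq j\leq n+1$ and
  $X_{n+1}=\emptyset$. The equations of $X_j$ are bounded in number and
  in degree, and their logarithmic heights are bounded linearly in terms
  of that of the tuple. This is \cite[Th.\,1.16]{bkw}, with $f$ allowed
  to vary and with $N$ independent of the coefficients.
\end{example}

\end{document}
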